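# Termination of Linear Loops with Polynomial Guards Is Undecidable over the Reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study loops of the form **while** $(p(\vec x)>0)$ **do** $\vec x\leftarrow A\cdot\vec x$, where $p$ is an integer polynomial, $A$ is a rational matrix, and the variables range over $\mathbb R$. Termination of such loops is known to be decidable if all eigenvalues of $A$ are real. Xia and Zhang conjectured in 2009 that it is undecidable in general.

We prove this conjecture. In fact, termination is $\Pi^0_2$-hard for one fixed matrix $A$, so neither termination nor non-termination is semi-decidable. The same holds for conjunctive guards of degree two, whereas conjunctive guards of degree one are decidable. Moreover, every $\Sigma^0_2$ set of natural numbers is a projection of the set of non-terminating inputs of such a loop.

The proof uses rotations to force the real input to have very good rational approximations at every scale. Successive approximations then encode successive configurations of a counter machine. All results are unconditional.

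## 1 Introduction

Deciding *termination* means deciding whether a program stops on all inputs. In this work, we consider this question for loops
$$\textbf{while } (\varphi)\ \textbf{ do }\ \vec x\leftarrow A\cdot\vec x \tag{1}$$
over the reals, where $A$ is a rational matrix and the guard $\varphi$ consists of polynomial inequations.

The question is decidable if $\varphi$ is a conjunction of linear inequations [4, 24] or defines a compact set [20]. Hark, Frohn, and Giesl [13] showed that it is also decidable for arbitrary guards if all eigenvalues of $A$ are real. Their result even covers all *solvable* polynomial loops with real eigenvalues. The general case has remained open, and Xia and Zhang [26] conjectured that it is undecidable. We confirm their conjecture.

Over $\mathbb Z$, undecidability follows directly from Hilbert's Tenth Problem [26]. Over $\mathbb R$, the loop itself has to impose arithmetic structure on its input. A check that is performed only finitely often cannot do this, because one may start the loop after the check. Thus, we need a structure that is verified forever. We obtain it from the non-real eigenvalues of $A$, i.e., from rotations.

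In Sect. 3, we choose suitable rotation angles. We then show that avoiding a shrinking target with these rotations essentially amounts to the existence of certain integer vectors.

Sect. 4 contains the main construction. We combine many targets into one guard which expresses an *approximation condition*. Such a condition demands that given linear forms with real parameters are very small at some integer vector, at every scale.

In Sect. 5, we show that approximation conditions can express the existence of an infinite run of a machine. Here, three real parameters act as registers that are overwritten in turn.

Sect. 6 combines these reductions and yields the following results:

- Every $\Sigma_2^0$ set is a projection of the set of non-terminating inputs of a loop (1) whose guard is one strict inequation (Thm. 6.1).
- Termination of such loops over $\mathbb R$ is $\Pi^0_2$-hard, even for a fixed matrix (Cor. 6.2).
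- This lower bound also holds for conjunctive guards of degree two (Cor. 6.3).

Sect. 7 discusses related work and the origin of our techniques. Proofs that are omitted from the main text are given in App. A.

## 2 Preliminaries

We write $(\varphi,A\cdot\vec x)$ for the loop (1), where $A\in\mathbb Q^{d\times d}$. As in [13], we call it a *linear-update loop*. A variable is *constant* if the update does not change it.

**Definition 2.1 (Termination).** A vector $\vec e\in\mathbb R^d$ is a *witness for non-termination* if $\varphi(A^n\vec e)$ holds for all $n\in\mathbb N$. The loop *terminates* if it has no such witness.

If $\varphi(A^n\vec e)$ holds for all large $n$, then some $A^{n_0}\vec e$ is a witness, and it agrees with $\vec e$ on the constant variables.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the distance to the nearest integer. Our estimates involve a large real number $X$, the *scale*. The constants implied by $\ll$, $\asymp$, and $O(\cdot)$ may depend on the loop and its input, but not on the scale.

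We use Lagrange's four-square theorem and the following classical results.

- *Siegel's lemma* [3]. A system of $r$ homogeneous linear equations in $s>r$ unknowns, with integer coefficients bounded by $H\ge1$, has a non-zero integer solution bounded by $(sH)^{r/(s-r)}$.
- *Linear forms in logarithms* [1]. For fixed logarithms $\lambda_1,\dots,\lambda_r$ of non-zero algebraic numbers, there is a $C_0$ such that every non-zero value $\sum q_j\lambda_j$ with $q\in\mathbb Z^r$ has absolute value at least $(2+|q|)^{-C_0}$.
- *Liouville's inequality* [3]. If $\omega$ is algebraic of degree $D+1$, then $|\sum_{j=0}^Dq_j\omega^j|\gg|q|^{-D}$ for $0\ne q\in\mathbb Z^{D+1}$.

We also need a standard form of transference from the geometry of numbers.

**Lemma 2.2 (Rounding Linear Forms).** *For every $n$ there is a constant $C_n$ with the following property. Let $\Lambda\subseteq\mathbb R^n$ be a lattice of full rank, let $\mathcal E$ be a convex body with $\mathcal E=-\mathcal E$, and let $\tau$ be a linear form that vanishes on $\Lambda\cap\mathcal E$. Then there is a linear form $\chi$ with $\chi(\Lambda)\subseteq\mathbb Z$ and $|\chi-\tau|\le C_n$ on $\mathcal E$.*

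## 3 Reducing Shrinking Targets to Integer Vectors

### 3.1 Choosing the Rotations

The rotation by $(b+\mathrm ij)/(b-\mathrm ij)$ has a rational matrix, and its angle is $2\arctan(j/b)$. For large $b$, these angles behave almost like generic real numbers.

**Theorem 3.1 (Almost Generic Angles).** *For every $k\ge5$ there is an integer $b\ge1$ such that $\theta=\frac1\pi\bigl(\arctan\frac1b,\dots,\arctan\frac kb\bigr)$ has the following properties.*

*(a) We have $|q\cdot\theta|\gg|q|^{-k}$ for $0\ne q\in\mathbb Z^k$.*

*(b) For all large $X$ and all $u\in\mathbb R^k$ with $u\cdot\theta=0$, there is a $q\in\mathbb Z^k$ with $|q-u|\le X^{1+3/k}$ and $|q\cdot\theta|\le X^{-k-1}$.*

*(c) There is a $C_0$ such that $\|q\cdot\theta\|\gg|q|^{-C_0}$ for $0\ne q\in\mathbb Z^k$.*

So the integer vectors $q$ with $|q\cdot\theta|\le X^{-k}$ have mutual distances of at least about $X$. For large $k$, they also come within about $X$ of every point of $\theta^\perp$. Part (c) is much weaker than (a), but it also holds modulo 1.

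Apart from constant variables, our loops only use a counter $t$ and pairs $(c_j,s_j)$ for $1\le j\le k$. With a constant variable $o$, the update is
$$t\leftarrow t+o,\qquad c_j+\mathrm is_j\leftarrow\frac{b+\mathrm ij}{b-\mathrm ij}\cdot(c_j+\mathrm is_j). \tag{2}$$
Suppose that $o=1$ and $c_j^2+s_j^2=1$ for all $j$. Then after $n$ iterations we have
$$t=t_0+n,\qquad c_j+\mathrm is_j=\exp\bigl(2\pi\mathrm i(\phi_j+n\theta_j)\bigr) \tag{3}$$
for some $t_0\in\mathbb R$ and $\phi\in\mathbb R^k$. We call $\phi+n\theta \bmod \mathbb Z^k$ the *phase*.

### 3.2 Testing the Phase

We now define polynomials that are small exactly when the phase lies in a shrinking target around 0. Fix a rational number $0<a\le1$. Let $\mathrm{As}$ be the Taylor polynomial of $\arcsin$ of degree $\lceil3/a\rceil$.

**Definition 3.2 (Test).** A *test* $\Gamma$ is a finite list of pairs $(r,e)$ with $r\in\mathbb R^k$ and $e\in\mathbb Q\cap(0,2]$. Its *body* at scale $X$ is
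$$B_\Gamma(X)=\Bigl\{\,w+\sum_{(r,e)\in\Gamma}\lambda_{r,e}\,r\ \Bigm|\ |w|\le X^a,\ |\lambda_{r,e}|\le X^e\Bigr\}.$$
Its *polynomial* is
$$F_\Gamma=\sum_{j=1}^kt^{Ka/k}\bigl((c_j-1)^2+s_j^2\bigr)^{K/2}+\sum_{(r,e)\in\Gamma}t^{Ke/k}\Bigl(\sum_{j=1}^kr_j\,\mathrm{As}(s_j)\Bigr)^K .$$
Here, $K$ is a positive even integer such that all exponents of $t$ are even integers.

Note that $F_\Gamma\ge0$, and that $F_\Gamma$ is also a polynomial in the entries of the vectors $r$.

**Example 3.3.** Let $\Gamma$ consist of one pair $(r,e)$, and let $X=t^{1/k}$. Up to constant factors, $F_\Gamma\le1$ means that the phase $\sigma$ satisfies $|\sigma|\le X^{-a}$ and $|r\cdot\sigma|\le X^{-e}$. So the target is a thin slab.

Suppose that an integer vector $q$ lies well inside $B_\Gamma(X)$ and that $q\cdot\theta$ is much smaller than $X^{-k}$. Then $q\cdot\sigma$ is close to 0 on the slab. On the other hand, it stays close to $q\cdot\phi$ modulo 1 for $X^k$ iterations. Hence, for most $\phi$ the slab is avoided during this time.

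The next lemma shows that this is essentially the only way to avoid the target. Let $F_\Gamma(n)$ be the value of $F_\Gamma$ at the point (3).

**Lemma 3.4 (Passing a Test).**

*(a) Let $F_\Gamma(n)>1$ for all large $n$. Then there is a $C$ such that for all large $X$, some non-zero $q\in\mathbb Z^k$ satisfies $q\in C\cdot B_\Gamma(X)$ and $\|q\cdot\theta\|\le CX^{-k}$.*

*(b) Let $t_0=0$, $\varepsilon>0$, $X_0>1$, and $X_{j+1}=X_j^{1+\varepsilon}$. Suppose that for every large $j$ there is a non-zero $q_j\in\mathbb Z^k$ with $|q_j\cdot\theta|\le X_{j+1}^{-k-1/2}$ and with $q_j\in X^{-a/2}B_\Gamma(X)$ for all $X\in[X_j,X_{j+1}]$. Then $F_\Gamma(n)\to\infty$ for almost all $\phi$.*

## 4 Reducing Approximation Conditions to Non-Termination

### 4.1 Approximation Conditions

Lemma 3.4 provides integer vectors, but they depend on the transcendental vector $\theta$. We now turn them into statements that no longer mention $\theta$.

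**Definition 4.1 (Approximation Condition).** An *approximation condition* in dimension $m$ is a tuple $(L,L',h,\kappa)$. Here, $L$ and $L'$ are matrices with $m$ columns, whose entries are polynomials in parameters $\vec\xi$ with real algebraic coefficients. Moreover, $h$ and $\kappa$ are rational numbers with $0<\kappa\le h\le\frac1{5\ell}$, where $\ell=112m^2$.

The condition *holds strongly* for given real values of $\vec\xi$ if for all large $X$ there is a non-zero $v\in\mathbb Z^m$ with
$$|v|\le X^h,\qquad|Lv|\le X^{-2},\qquad|L'v|\le X^{-2\kappa}.\tag{4}$$
It *holds weakly* if for all large $X$ there is a non-zero $v\in\mathbb Z^m$ with
$$|v|\le X^{\ell h},\qquad|Lv|\le X^{-1/2},\qquad|L'v|\le X^{-\kappa/2}\,|v|.\tag{5}$$

**Example 4.2.** Let $L=(\xi,-1)$ and $L'=0$. If $\xi\in\mathbb Q$, then the condition holds strongly. Conversely, two solutions of (5) for $X$ and $X+1$ have a determinant of absolute value less than 1, so they are parallel. Thus, if the condition holds weakly, then $\xi\in\mathbb Q$.

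Now let $L=0$, $L'=(\sqrt2,-1)$, and $\kappa<h/2$. This condition holds strongly by Dirichlet's theorem, but no fixed $v$ satisfies (5) for all large $X$. So $L'$ can force the vector $v$ to change infinitely often.

**Theorem 4.3 (Expressing Approximation Conditions).** *For every approximation condition, there is a loop $(p>0,A\cdot\vec x)$ with $p\in\mathbb Z[\vec x]$ and with update (2), whose constant variables include $\vec\xi$, such that:*

*(a) If the condition holds strongly for some values of $\vec\xi$, then the loop has a witness for non-termination with these values.*

*(b) If the loop has a witness for non-termination, then the condition holds weakly for its values of $\vec\xi$.*

### 4.2 Constructing the Loop

We choose the following constants in the given order:

- $\beta=\kappa/5$, $\varepsilon=\kappa/4$, and an integer $M$ with $\varepsilon(1+\varepsilon)^M\ge4$;
- $J=4Mm+1$, $d_0=\lceil8(Mm+1)/\beta\rceil$, $N=8M(d_0+Mm)$, and $m'=6mN$;
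- an integer $k>\max\{Mm',\,6/\varepsilon,\,4/\beta\}$, and $b,\theta,C_0$ as in Thm. 3.1;
- a rational number $a$ with $0<a\le\beta$ and $2aC_0<k$.

Let $\mathcal G=\{1,\dots,J\}^{5m\times m}$. We regard $\mathbb R^{m'}$ as a direct sum of $N$ *blocks* $\mathbb R^{6m}$. For $1\le\nu\le N$ and $g\in\mathcal G$, let $\iota_{\nu,g}:\mathbb R^m\to\mathbb R^{m'}$ send $w$ to the vector that is $(w,gw)$ in block $\nu$ and zero elsewhere.

Besides $o$ and $\vec\xi$, the loop has constant variables for the entries of the following matrices:

- $k\times m'$ matrices $Z_1,\dots,Z_M$, called *slots*, which form the matrix $Z=(Z_1|\cdots|Z_M)$;
- an $Mm'\times k$ matrix $Z'$;
- two $m\times m$ matrices $P_1$ and $P_2$.

Let $E$ be the sum of the squares of the differences between the two sides of the equations
$$o=1,\qquad c_j^2+s_j^2=1,\qquad Z'Z=I,\qquad LP_1=LP_2=0,\qquad L'P_1=0.$$
The algebraic coefficients of $L$ and $L'$ are represented by further constant variables, and equations over $\mathbb Q$ that define them are added to $E$. The update does not change the value of $E$.

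There is one test for every tuple $\gamma=(\gamma_1,\dots,\gamma_M)\in(\{1,\dots,N\}\times\mathcal G)^M$. For each $i$, it contains

- the pair $(r,1+2h)$ for every column $r$ of $Z_i\iota_{\gamma_i}P_1$, and
- the pair $(r,1-\kappa)$ for every column $r$ of $Z_i\iota_{\gamma_i}P_2$.

Let $F_\gamma$ be its polynomial. Up to a positive factor that clears denominators, we define
$$p=\bigl(1-(1+t^2)E\bigr)\prod_\gamma F_\gamma-\sum_\gamma\prod_{\gamma'\ne\gamma}F_{\gamma'}.$$
Then $p>0$ holds iff all $F_\gamma$ are positive and
$$(1+t^2)\,E+\sum_\gamma F_\gamma^{-1}<1.\tag{6}$$
On an infinite run, (6) implies $E<1$ and hence $o>0$. So $t\to\infty$, which forces $E=0$. Moreover, all $F_\gamma$ are greater than 1. Conversely, if $E=0$ and all $F_\gamma$ tend to infinity, then (6) holds eventually.

### 4.3 Constructing and Analyzing Witnesses

For Thm. 4.3 (a), we construct $Z$ as a limit. At each stage, we perturb one slot so that its columns become proportional, up to a tiny error, to integer vectors $q$ with very small $q\cdot\theta$. Together with a solution $v$ of (4), these vectors pass all tests for a while. The $M$ slots take turns. When a slot is used again, the required perturbation is so small that it does not affect the earlier stages.

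For (b), we know nothing about $Z$, and a test may be passed by mixing several slots. The many blocks allow us to isolate one block of one slot. In this block, the vectors $(w,gw)$ are close to a common lattice for many $g$. The following lemma shows that then the direction of $w$ is rational for some $g$.

**Lemma 4.4 (Rigidity of Graphs).** *Let $\mathcal G_1\subseteq\mathcal G$ with $|\mathcal G_1|>\frac{2m}J|\mathcal G|$, and let $z:\mathcal G_1\to\mathbb R^{6m}$ be any map. Let $\mathcal N$ be the space of all real $6m\times6m$ matrices $Y$ such that, for every $g\in\mathcal G_1$, the vector $Yz(g)$ has the form $(w,gw)$. Then for some $g\in\mathcal G_1$, the space $\mathcal Nz(g)$ has dimension at most 1.*

If $z$ has integer values, then $\mathcal N$ is defined over $\mathbb Q$. So a line $\mathcal Nz(g)$ is spanned by an integer vector, and this yields the vector $v$ in (5).

## 5 Reducing Immortality to Approximation Conditions

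### 5.1 Machines

**Definition 5.1 (Machine).** A *machine* is a partial function $\delta:\mathbb Q^r\to\mathbb Q^r$ that preserves the first coordinate, and whose graph is a finite union of sets defined by weak linear inequations with integer coefficients. A configuration $\mathbf c\in\mathbb Q^r$ is *immortal* if $\delta^j(\mathbf c)$ is defined for all $j$. It is *tame* if, in addition, all $\delta^j(\mathbf c)$ are integer vectors and $|\delta^j(\mathbf c)|=O(j)$.

**Example 5.2.** Let $\delta(y,z)=(y,z-1)$ for $z\ge1$, and let $\delta(y,0)=(y,y)$. There is an immortal configuration with first coordinate $y$ iff $y\in\mathbb N$. In this case, $(y,0)$ is tame.

**Theorem 5.3 (Expressing Immortality).** *For every machine, there is an approximation condition with parameters $y,\xi_0,\xi_1,\xi_2$ such that:*

*(a) If some tame configuration has first coordinate $y$, then the condition holds strongly for some $\xi_0,\xi_1,\xi_2$.*

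*(b) If the condition holds weakly, then $y\in\mathbb Q$ and some immortal configuration has first coordinate $y$.*

So for the machine of Ex. 5.2, Thm. 4.3 and 5.3 already yield a loop that defines $\mathbb N$ inside $\mathbb R$. The rest of this section describes the condition.

### 5.2 Adding a Clock

We first express $\delta(\mathbf c)=\mathbf c'$ by equations of degree at most 2. For each set in the union of Def. 5.1, we use a variable $e_i$, with $e_i^2=e_i$ and $\sum e_i=1$. For each inequation $f(\mathbf c,\mathbf c')\ge0$ of the $i$-th set, we require that $e_if(\mathbf c,\mathbf c')$ is a sum of four squares of fresh variables.

We call all variables introduced so far *machine variables*. The rational solutions project onto the graph of $\delta$. Every integer pair in the graph extends to an integer solution of size $O(1+|\mathbf c|+|\mathbf c'|)$.

Next, we add a clock which performs $n$ steps of Newton's method for $\sqrt2$. It has the variables $w_0,\dots,w_n,\varrho,e'_1,\dots,e'_4$, and a variable $z^*$ for each machine variable $z$. Its equations are
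$$2w_lw_{l+1}=w_l^2+2\quad(l<n),\qquad\varrho^2=w_n^2-2,\qquad z^*=\varrho z,$$
$$w_n^2+\sum_z(z^*)^2+\sum_{i=1}^4(e_i')^2=4.$$
Let $\Sigma_n$ be the whole system. We denote its variables by $\vec z=(z_1,\dots,z_D)$, where $z_1$ is the first coordinate of $\mathbf c$, and we put $z_0=1$. Note that $D-n$ does not depend on $n$.

For every rational solution, we have $\varrho\ne0$, $|w_n|\le2$, and $|w_l|\le2|w_{l+1}|$. The last equation also bounds every machine variable by $2/|\varrho|$. Moreover, $w_{l+1}\pm\sqrt2=(w_l\pm\sqrt2)^2/(2w_l)$. Hence,
$$|\vec z|\ll|\varrho|^{-1}\qquad\text{and}\qquad\lambda(w_n)=2^n\lambda(w_0),\quad\text{where }\lambda(w)=\log\Bigl|\frac{w+\sqrt2}{w-\sqrt2}\Bigr|.\tag{7}$$

We set
$$m=6(D+1)(D+2),\qquad\ell=112m^2,\qquad h=\frac1{5D\ell},\qquad\kappa=\frac h{6\cdot2^n}.$$
Since $1/h$ is a polynomial in $n$, we can fix $n$ such that $2^nh\ge18$.

### 5.3 Storing Transitions in Real Numbers

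Let $\omega=2^{1/(D+1)}$. A real number $\xi$ stores $\vec z\in\mathbb Q^D$ if it is very close to $u+\sum_jz_j\omega^j$ for some $u\in\mathbb Q$. Since $u$ is free, we can store a new vector by a tiny change of $\xi$.

**Definition 5.4 (Approximant).** A tuple $(u,\vec z)\in\mathbb Q^{1+D}$ is an *$X$-approximant* of $\xi$ if there is an integer $\rho\ne0$ such that $\rho\cdot(1,u,\vec z)$ is an integer vector of norm at most $(X+1)^{\ell h}$ and
$$\Bigl|\rho\cdot\Bigl(\xi-u-\sum_{j=1}^Dz_j\omega^j\Bigr)\Bigr|\le X^{-1/2}.$$

To express the quadratic system $\Sigma_n$ by linear forms, we use a matrix $V=(V_{ij})$ with $i\in\{0,\dots,D\}$ and $j\in\{0,\dots,D,*\}$. The *register forms* for $V$ and $\xi$ are:

1. $V_{i0}\,\xi-V_{i*}-\sum_{j=1}^DV_{ij}\omega^j$ for all $i$;
2. $V_{i0}-V_{0i}$ for all $i$;
3. $\sum a_{ij}V_{ij}$ for every equation $\sum a_{ij}z_iz_j=0$ of $\Sigma_n$, written with integer coefficients;
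4. $V_{01}-y\,V_{00}$.

**Lemma 5.5 (Registers).** *Let $X$ be large.*

*(a) Every $\xi$ has at most one $X$-approximant.*

*(b) Let $V\ne0$ be an integer matrix with $|V|\le X^{\ell h}$, at which all register forms are at most $X^{-1/2}$ in absolute value. Then $V_{00}\ne0$, $V_{ij}=V_{00}z_iz_j$, and $V_{i*}=V_{00}z_iu$ for a tuple $(u,\vec z)$ that is both an $X$-approximant and an $(X-1)$-approximant of $\xi$. Moreover, $\vec z$ solves $\Sigma_n$ and $|z_1-y|\le X^{-1/2}$.*

We can now define the approximation condition. A vector in $\mathbb R^m$ consists of three *parts*, indexed by $s\in\mathbb Z/3\mathbb Z$. Each part is a pair $(V,W)$ of matrices as above. We index their entries by the names of the variables.

For part $s$, the matrix $L$ contains the register forms for $V$ and $\xi_{s-1}$, the register forms for $W$ and $\xi_s$, and the forms
$$V_{00}-W_{00},\qquad V_{0,\mathbf c'}-W_{0,\mathbf c}\ \text{(componentwise)},\qquad V_{0,w_n}-W_{0,w_0}.\tag{8}$$
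The matrix $L'$ contains, for each part, the form
$$W_{w_n,w_n}-2\sqrt2\,W_{0,w_n}+2W_{00}.\tag{9}$$

So at every scale, two of the three registers store consecutive transitions, while the third one may be overwritten. Any two parts share a register. Therefore, all stored transitions belong to one connected component of the transition graph.

In the situation of Lemma 5.5, the value of (9) is $W_{00}(w_n-\sqrt2)^2$. So (5) forces the clock to become arbitrarily precise. This is only possible by moving arbitrarily far forward in that component.

## 6 Undecidability of Termination

**Theorem 6.1 (Projections of Witness Sets).** *Let $S\subseteq\mathbb N$ be a $\Sigma_2^0$ set. Then there is a loop $(p>0,A\cdot\vec x)$ with $p\in\mathbb Z[\vec x]$, $A\in\mathbb Q^{d\times d}$, and a constant variable $y$, such that $S$ is exactly the set of values of $y$ in the real witnesses for non-termination.*

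*Proof.* By [19], there is a deterministic counter program $\Pi$ such that $y\in S$ iff $\Pi$ runs forever on $(y,y')$ for some $y'\in\mathbb N$. Its instructions increment a counter, or they test a counter for zero and decrement it otherwise.

We run $\Pi$ on rational counters, where a decrement is only enabled if the counter is at least 1. We may assume that $\Pi$ begins by moving its two inputs to other counters, one unit at a time. Then it gets stuck unless $y,y'\in\mathbb N$.

We define a machine whose configurations consist of $y$, $y'$, a bound $T$, a timer $\tau$, and the location and counters of $\Pi$.

- If $\tau=T$, it increments $T$, sets $\tau$ to 0, and resets $\Pi$ to its initial state for $(y,y')$.
- If $\tau\le T-1$ and $\Pi$ can perform a step, it performs this step and increments $\tau$.

In all other cases, $\delta$ is undefined.

An infinite run resets $\Pi$ infinitely often, with $T\to\infty$. So $\Pi$ performs arbitrarily many steps on $(y,y')$, which implies $y\in S$. Conversely, if $y\in S$, then an integer configuration with $T=\tau=0$ and a suitable $y'$ is tame.

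Now apply Thm. 5.3 to this machine, and Thm. 4.3 to the resulting condition. If $y\in S$, then their parts (a) yield a witness with this value of $y$. If there is such a witness, then their parts (b) yield an immortal configuration, so $y\in S$. ∎

Take a $\Sigma_2^0$-complete set $S$, substitute a given natural number for $y$ in $p$, and delete the variable $y$. The resulting loop terminates iff this number is not in $S$. This proves the conjecture of [26].

**Corollary 6.2 (Undecidability).** *There is a rational matrix $A$ such that the following problem is $\Pi_2^0$-hard: given $p\in\mathbb Z[\vec x]$, does $(p>0,A\cdot\vec x)$ terminate over $\mathbb R$? In particular, neither termination nor non-termination is semi-decidable.*

By (2), all eigenvalues of $A$ have absolute value 1 and lie in $\mathbb Q(\mathrm i)$. The only non-trivial Jordan block has size 2. Since linear-update loops are solvable, the restriction to real eigenvalues in the decidability result of [13] cannot be dropped.

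Finally, we reduce the degree of the guard by linearization as in [13, 21].

**Corollary 6.3 (Quadratic Guards).** *Termination over $\mathbb R$ is $\Pi_2^0$-hard for linear-update loops whose guard is a conjunction of one strict linear inequation and of equations of degree at most 2.*

*Proof.* Introduce a variable $x_\mu$ for each monomial $\mu$ of degree at most $\deg p$. The update $A$ induces a linear update of these variables, and $p>0$ becomes a linear inequation. Add the equation $x_\mu=1$ for the constant monomial, and $x_{\mu\mu'}=x_\mu x_{\mu'}$ whenever $\deg(\mu\mu')\le\deg p$.

The solutions of these equations are exactly the vectors of monomial values of points in $\mathbb R^d$, and the update preserves this set. So the two loops have corresponding runs. ∎

## 7 Conclusion and Related Work

We showed that termination of linear-update loops with polynomial guards is undecidable over $\mathbb R$. To this end, we expressed approximation conditions by non-termination (Sect. 3 and 4) and immortality of machines by approximation conditions (Sect. 5). Together with [4, 24], Cor. 6.3 locates the boundary of decidability for conjunctive guards between degree one and degree two.

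Our loops have a very large number of variables, and we did not try to reduce it. Our construction does not settle termination over the real algebraic numbers, or termination for Boolean combinations of linear inequations. Since it relies on the choice of the input, it also does not settle termination on a given input.

### Related Work

For conjunctive linear guards, termination is decidable over $\mathbb R$ [24], $\mathbb Q$ [4], and $\mathbb Z$ [14]. Recently, decidability over $\mathbb R$ was extended to non-deterministic linear constraint loops [17].

For polynomial guards, the closest work is by Xia and Zhang [26]. Besides stating the conjecture, they prove undecidability over $\mathbb Z$, and decidability over $\mathbb R$ under a non-degeneracy assumption on the oscillating coefficients. Further decidable cases restrict the eigenvalues [13, 25] or require a compact guard [10, 20]. In contrast, our loops combine an unbounded counter with irrational rotations.

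Known undecidability results concern different models or questions. Mortality is undecidable for *piecewise* affine updates [2]. For one linear map, it is undecidable whether an orbit from a semialgebraic set visits a hyperplane a given number of times [15]. There, the times of the visits provide integers, whereas termination ignores every finite part of a run. Undecidability of first-order theories with linear recurrence sequences is studied in [16]. For a given input, [23] relates positivity problems to open questions on Diophantine approximation, but this does not yield undecidability.

Several of our tools come from number theory. Lemma 2.2 is classical transference [5]. Perturbing parameters in turn, as we do for slots and registers, goes back to Khintchine's construction of singular vectors [18]; see also [11]. The proof of Thm. 3.1 uses Chudnovsky's method of graded Padé approximations [7], which was developed further in [12, 27]. Recent preprints [8, 9] study quotients of logarithms and linear forms in logarithms. We claim no novelty for Thm. 3.1, and we include a proof of the form that we need.

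Finally, a recent preprint [22] announces that Hilbert's Tenth Problem over $\mathbb Q$ is undecidable. Combined with Thm. 4.3 and the idea of Ex. 4.2, it would give another route to undecidability. Our proof does not use it.

# Appendix

## A Proofs

### A.1 Proof of Lemma 2.2

By John's theorem, there is a Euclidean norm whose unit ball $B$ satisfies $B\subseteq\mathcal E\subseteq\sqrt nB$. By Hermite's inequality [6], $\Lambda$ has a basis $b_1,\dots,b_n$ with $\prod|b_j|\le C\det\Lambda$, where $C$ only depends on $n$. So the dual basis satisfies $|b_j^*|\le C/|b_j|$.

Let $\chi$ result from $\tau=\sum\tau(b_j)b_j^*$ by rounding each coefficient to a nearest integer. If $|b_j|\le1$, then $\tau(b_j)=0$ and there is no rounding error. Every other index contributes an error of norm at most $C$. ∎

### A.2 Proof of Thm. 3.1

The notation introduced in this subsection is local to it.

**Lemma A.1.** *Let $k\ge2$ and $0<\epsilon<1$. If $b$ is large enough, then for all large $Y$ there are $k$ linearly independent vectors $q\in\mathbb Z^k$ with $|q|\le Y^{1+\epsilon}$ and $|q\cdot\theta|\le Y^{1-k+\epsilon}$.*

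*Proof.* Let $f(x)=(\arctan(jx))_{1\le j\le k}$ and $\vartheta=f(1/b)=\pi\theta$. We write $C$ for constants that only depend on $k$ and $\epsilon$.

*Step 1: A space of polynomials.* Choose $D$ with $k(D/(D+1))^k>k-\epsilon/4$. Let $\mathcal M$ be the space of $k$-tuples of polynomials in $\mathbb Q[u_1,\dots,u_k]$ of degree less than $D$ in each variable.

Call a non-zero subspace $V\subseteq\mathcal M$ *stable* if it is closed under all translations of $u$. Equivalently, it is closed under all partial derivatives. Let $r(V)=\dim V$, and let $s(V)$ be the rank of the map $P\mapsto u\cdot P(u)$ on $V$. A stable space contains a non-zero constant tuple, so $s(V)\ge1$. We claim:
$$\text{If } V_0=\{P(0)\mid P\in V\}\text{ has dimension }k',\text{ then }r(V)\le k'\,s(V).\tag{10}$$
Indeed, by stability, $P\mapsto(u+\lambda u^0)\cdot P(u)$ has rank $s(V)$ for all $\lambda$ and $u^0$. Dividing by $\lambda$ and letting $\lambda\to\infty$ shows that $P\mapsto u^0\cdot P(u)$ has rank at most $s(V)$. All $P\in V$ take their values in $V_0$. So these maps are jointly injective when $u^0$ ranges over a basis of $V_0$, which proves (10).

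Fix a stable $V$ for which $\mu=r(V)/s(V)$ is maximal, and write $r=r(V)$ and $s=s(V)$. Since $r(\mathcal M)=kD^k$ and $s(\mathcal M)\le(D+1)^k$, we have $\mu>k-\epsilon/4$. Let
$$\delta=\frac{\epsilon}{4\,(1+(2k+1)s)}.$$

*Step 2: The auxiliary function.* Let $n$ be large and $N=\lfloor(\mu-\delta)n\rfloor$. Consider $P(x,u)=\sum_{l<n}x^lP_l(u)$, where each $P_l$ is an integer combination of a fixed basis of $V$ with integer coefficients. Put
$$\widetilde P(x,u)=P(x,u-f(x)).$$
Its Taylor coefficients at $x=0$ lie in $V$. Hence, the requirement that $u\cdot\widetilde P(x,u)=O(x^N)$ for all $u$ consists of $sN$ linear equations in $rn$ unknowns.

The coefficients of these equations are at most $e^{Cn}$. They have a common denominator of at most $C\cdot\operatorname{lcm}(1,\dots,N)^{kD}\le e^{Cn}$. As $sN/(rn-sN)\le\mu/\delta$, Siegel's lemma gives a solution $P\ne0$ whose coefficients are at most $e^{Cn}$. This solution does not depend on $b$.

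*Step 3: The zero estimate.* Let $V'\subseteq V$ be spanned by the Taylor coefficients of $\widetilde P$ at $x=0$. Its complexification $V'_{\mathbb C}$ is spanned by the tuples $\widetilde P(x,\cdot)$ for $x$ near 0, and it contains the values of all analytic continuations of $\widetilde P$.

Continuation around $x=\mathrm i/j$ adds $\pm\pi$ to $f_j$ and leaves the other components unchanged. Thus, $V'_{\mathbb C}$ is closed under translations by $\pi\mathbb Z^k$. Since a translation depends polynomially on the shift, $V'$ is stable. For $r'=r(V')$ and $s'=s(V')$, we get $r'\le\mu s'$ and $s'\le s$.

The coordinates of $\widetilde P$ in a basis of $V'$ are $r'$ linearly independent functions of $x$. Let $\mathcal W\ne0$ be their Wronskian. With $\nabla=\partial_x-\sum_jf_j'(x)\partial_{u_j}$, we have
$$\partial_x^t\widetilde P(x,u)=(\nabla^tP)(x,u-f(x)).$$
Translations of $V'_{\mathbb C}$ are unipotent, so they have determinant 1. Hence, $\mathcal W$ is also the determinant of the tuples $(\nabla^tP)(x,\cdot)$ for $0\le t<r'$. It follows that $\mathcal W\cdot\prod_j(1+j^2x^2)^{r'^2}$ is a polynomial of degree at most $r'n+C$.

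Choose the basis such that its last $r'-s'$ vectors span the kernel of $P\mapsto u\cdot P(u)$ on $V'$. Then the first $s'$ coordinates of $\widetilde P$ vanish to order at least $N$ at 0. So $\operatorname{ord}_0\mathcal W\ge s'N-C$, and therefore
$$0\le\operatorname{ord}_{1/b}\mathcal W\le r'n-s'N+C\le\delta sn+C.$$

This has two consequences for large $n$.

First, $r'/s'>k-1$. By (10) and stability, evaluation at any point $u$ maps $V'_{\mathbb C}$ onto $\mathbb C^k$.

Second, the tuples $\partial_x^t\widetilde P(1/b,\cdot)$ with $t\le t_1=\lfloor\delta sn+C\rfloor$ span $V'_{\mathbb C}$. Otherwise, a non-zero combination of the coordinates would vanish to order greater than $t_1$ at $1/b$. Then $\operatorname{ord}_{1/b}\mathcal W>t_1-r'$, which is impossible if $C$ is large enough.

Evaluating at $u=\vartheta$, we conclude that the Taylor coefficients $A_0,\dots,A_{t_1}$ of $P(x,\vartheta-f(x))$ at $x=1/b$ span $\mathbb C^k$.

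*Step 4: Denominators and sizes.* Let $b\ge4k$ and $B=\prod_j(b^2+j^2)$. After substituting $x=1/b+Bx'$, each $f_j(x)-\vartheta_j$ is the integral of a power series in $x'$ with integer coefficients. So $QA_t\in\mathbb Z^k$ for all $t\le t_1$, where
$$Q=b^nB^{t_1}\operatorname{lcm}(1,\dots,t_1)^{kD}\le e^{Cn}b^{n+2kt_1}.$$
For $|x|\le1/(2k)$, we have $|P(x,\vartheta-f(x))|\le e^{Cn}$. The function $\vartheta\cdot P(x,\vartheta-f(x))$ vanishes to order $N$ at 0. By the Schwarz lemma, it is at most $e^{Cn}b^{-N}$ for $|x|\le2/b$. Cauchy's estimate on the circle $|x-1/b|=1/b$ now gives
$$|A_t|\le e^{Cn}b^t,\qquad|\vartheta\cdot A_t|\le e^{Cn}b^{t-N}.$$
If $b$ is large compared to the constants $C$, then by the choice of $\delta$,
$$|QA_t|\le b^{n(1+\epsilon/2+o(1))},\qquad|\vartheta\cdot QA_t|\le b^{n(1-k+3\epsilon/4+o(1))}.$$
The lemma follows with $n=\lfloor\log Y/\log b\rfloor$. ∎

We now prove Thm. 3.1. Choose distinct primes $p_1,\dots,p_k>2k$ that are 1 modulo 4. By the Chinese remainder theorem, there are arbitrarily large $b$ with $p_j\mid b^2+j^2$ for all $j$. Take such a $b$ for which Lemma A.1 holds with $\epsilon=1/k^2$.

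(a) Complete $q$ to a basis of $\mathbb Q^k$ by $k-1$ vectors from Lemma A.1. Consider the matrix with these rows, and replace its first column by the scalar products of the rows with $\theta$. This multiplies the determinant by $\theta_1$, so
$$1\ll|q\cdot\theta|\,Y^{(k-1)(1+\epsilon)}+|q|\,Y^{(k-1)\epsilon-1}.$$
Let $Y$ be a large constant multiple of $|q|^{1/(1-(k-1)\epsilon)}$. Then the second addend is negligible. The claim follows from $(k-1)(1+\epsilon)\le k(1-(k-1)\epsilon)$.

(b) Write $u$ as a real combination of the vectors from Lemma A.1 and round the coefficients. The result $q$ satisfies $|q-u|\le kY^{1+\epsilon}$ and $|q\cdot\theta|\le kY^{1-k+\epsilon}$. Take $Y=(kX^{k+1})^{1/(k-1-\epsilon)}$. For $k\ge5$ we have $(k+1)(1+\epsilon)<(1+3/k)(k-1-\epsilon)$, which gives the claim.

(c) Some Gaussian prime above $p_j$ divides $b+\mathrm ij$. Since $p_j>2k$, it divides none of the other numbers $b\pm\mathrm ij'$ with $1\le j'\le k$. So the numbers $(b+\mathrm ij)/(b-\mathrm ij)=e^{2\pi\mathrm i\theta_j}$ are multiplicatively independent, i.e., $q\cdot\theta\notin\mathbb Z$ for $q\ne0$. Now apply [1] to the logarithms $2\pi\mathrm i\theta_1,\dots,2\pi\mathrm i\theta_k,2\pi\mathrm i$. ∎

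### A.3 Proof of Lemma 3.4

Let $\sigma(n)\in[-\frac12,\frac12]^k$ represent the phase, and define
$$H_X(\sigma)=X^a|\sigma|+\sum_{(r,e)\in\Gamma}X^e|r\cdot\sigma|=\max_{q\in B_\Gamma(X)}q\cdot\sigma.$$
Let $X=t^{1/k}$. If $F_\Gamma(n)$ or $H_X(\sigma(n))$ is bounded by a given constant, then $|\sigma(n)|\ll X^{-a}$. Hence, $\mathrm{As}(s_j)=2\pi\sigma_j(n)+O(X^{-3})$. As all exponents $e$ are at most 2, in this situation we get
$$F_\Gamma(n)^{1/K}\ll H_X(\sigma(n))+X^{-1},\qquad H_X(\sigma(n))\ll F_\Gamma(n)^{1/K}+X^{-1}.\tag{11}$$

(a) Now let $X$ be any large number and $T=X^k$. For $n\in[T,3T]$, we have $t^{1/k}\asymp X$. By (11), there is a constant $0<\eta_0<\frac12$ with $H_X(\sigma(n))>\eta_0$ for all these $n$. Consider the lattice
$$\Lambda=\{(q,\ q\cdot\theta-q_0)\mid q\in\mathbb Z^k,\ q_0\in\mathbb Z\}\subseteq\mathbb R^{k+1}.\tag{12}$$
The linear forms that are integral on $\Lambda$ are $\chi(q,\eta)=(z-n\theta)\cdot q+n\eta$ with $z\in\mathbb Z^k$ and $n\in\mathbb Z$.

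Let $\mathcal E=(C_{k+1}/\eta_0)\cdot\bigl(B_\Gamma(X)\times[-1/T,1/T]\bigr)$, and suppose that $\Lambda\cap\mathcal E=\{0\}$. Apply Lemma 2.2 to $\tau(q,\eta)=\phi\cdot q+2T\eta$. This yields $z$ and $n$ with $|n-2T|\le T$ and $H_X(\phi+n\theta-z)\le\eta_0$. Then $\phi+n\theta-z=\sigma(n)$, which is a contradiction.

So $\mathcal E$ contains a non-zero $(q,\eta)\in\Lambda$. As $|\eta|<1$, we have $q\ne0$.

(b) The set of $\phi\in[0,1]^k$ with $\|q_j\cdot\phi\|<j^{-2}$ has measure at most $2j^{-2}$. By the Borel–Cantelli lemma, almost every $\phi$ satisfies $\|q_j\cdot\phi\|\ge j^{-2}$ for all large $j$.

Let $X=n^{1/k}\in[X_j,X_{j+1}]$. Then $|n\,q_j\cdot\theta|\le X^{-1/2}$, so for large $n$,
$$\tfrac12j^{-2}\le\|q_j\cdot\sigma(n)\|\le X^{-a/2}H_X(\sigma(n)).$$
Since $j=O(\log\log X)$, we get $H_X(\sigma(n))\to\infty$. By (11), $F_\Gamma(n)\to\infty$. ∎

### A.4 Proof of Lemma 4.4

Suppose that all spaces $\mathcal Nz(g)$ have dimension at least 2. For each $g$, the pairs $(Y_1,Y_2)\in\mathcal N^2$ for which $Y_1z(g)$ and $Y_2z(g)$ are linearly independent form a non-empty Zariski open set. So one pair works for all $g\in\mathcal G_1$. Write $Y_iz(g)=(w_i(g),\,g\,w_i(g))$. Then $w_1(g)$ and $w_2(g)$ are linearly independent.

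The last $5m$ rows of $Y_1$ and of $Y_2$ are $10m$ vectors in $\mathbb R^{6m}$. So their linear relations form a space of dimension at least $4m$. Let $g_l$ denote the $l$-th row of $g$. Every relation gives an equation
$$\sum_{l=1}^{5m}g_l\cdot(\alpha_lw_1+\alpha_l'w_2)=0\tag{13}$$
that holds at $(w_1(g),w_2(g))$ for all $g\in\mathcal G_1$.

Call the largest $l$ with $(\alpha_l,\alpha_l')\ne0$ the *index* of a non-zero relation. Each index accounts for at most two dimensions. Hence, there are $2m$ relations with indices $l_1<\dots<l_{2m}$.

Choose $g\in\mathcal G$ uniformly at random. Let $K_i\subseteq\mathbb R^{2m}$ be the space of all $(w_1,w_2)$ that satisfy (13) for the first $i$ of these relations, with $K_0=\mathbb R^{2m}$. If $g\in\mathcal G_1$, then $K_{2m}$ contains a linearly independent pair. So the dimension cannot drop in all $2m$ steps. Thus, for some $i$, the space $K_{i-1}$ contains an independent pair and $K_i=K_{i-1}$.

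For a fixed $i$, this event has probability at most $1/J$. Indeed, condition on the rows before row $l_i$. They determine $K_{i-1}$, so we can fix an independent pair in it. For this pair, the $i$-th equation is an affine equation in $g_{l_i}$ with non-zero linear part. At most a fraction $1/J$ of all rows satisfy it.

Therefore, $|\mathcal G_1|\le\frac{2m}J|\mathcal G|$, which is a contradiction. ∎

### A.5 Proof of Thm. 4.3 (a)

Let $P_1$ and $P_2$ be the orthogonal projections onto $\ker L\cap\ker L'$ and onto $\ker L$, respectively. Let $X_0$ be large, $X_{j+1}=X_j^{1+\varepsilon}$, and $R_j=X_j^{1+3\varepsilon}$.

*Constructing $Z$.* Since $k>Mm'$, we can start with an injective matrix $Z$ whose columns lie in $\theta^\perp$. At stage $j$, we modify the slot $Z_i$ with $i\equiv j\pmod M$.

Apply Thm. 3.1 (b) at scale $X_{j+1}$ to the columns of $R_jZ_i$. This gives an integer matrix $Q_j$ whose columns $q$ satisfy $|q\cdot\theta|\le X_{j+1}^{-k-1}$. They differ from the columns of $R_jZ_i$ by at most
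$$X_{j+1}^{1+3/k}\le X_j^{1+2\varepsilon},$$
as $k>6/\varepsilon$. We replace $Z_i$ by the orthogonal projection of $Q_j/R_j$ onto $\theta^\perp$. This changes $Z_i$ by $O(X_j^{-\varepsilon})$.

So the process converges, and the limit $Z$ is injective if $X_0$ is large enough. Let $Z'$ be a left inverse of $Z$. All changes of $Z_i$ after stage $j$ add up to $O(X_{j+M}^{-\varepsilon})=O(X_j^{-4})$. Hence, the limit satisfies
$$Q_j=R_jZ_i+O(X_j^{-1}).$$

*Passing the tests.* Let $v_j$ satisfy (4) for $X_j$. Put $v_j'=P_1v_j$ and $v_j''=P_2v_j-P_1v_j$. Then $P_1v'_j=v'_j$, $P_2v''_j=v''_j$, and
$$|v_j'|\le X_j^h,\qquad|v_j''|\ll X_j^{-2\kappa},\qquad|v_j-v_j'-v_j''|\ll X_j^{-2}.$$
Here we used that a linear map is bounded below on the orthogonal complement of its kernel.

Given a test $\gamma$, let $q_j=Q_j\iota_{\gamma_i}v_j\in\mathbb Z^k$. This vector is non-zero for large $j$, since $Z_i$ is injective. Moreover, $|q_j\cdot\theta|\le X_{j+1}^{-k-1/2}$ and
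$$q_j=Z_i\iota_{\gamma_i}P_1(R_jv_j')+Z_i\iota_{\gamma_i}P_2(R_jv_j'')+O(1).$$
We have $|R_jv_j'|\le X_j^{1+3\varepsilon+h}$ and $|R_jv_j''|\ll X_j^{1+3\varepsilon-2\kappa}$. As $3\varepsilon+a/2<\kappa\le h$, it follows that $q_j$ lies in $X^{-a/2}B_\gamma(X)$ for all large $j$ and all $X\ge X_j$.

By Lemma 3.4 (b), there is one $\phi$ for which all $F_\gamma$ tend to infinity. With $o=1$, $t_0=0$, and the intended values of the algebraic coefficients, we have $E=0$. So (6) holds eventually, which yields a witness. ∎

### A.6 Proof of Thm. 4.3 (b)

Fix a witness. By Sect. 4.2, we have $E=0$ and $F_\gamma>1$ along the run. In particular, $Z$ is injective. We measure lengths in $\mathbb R^k$ with an inner product for which $Z$ is an isometric embedding. This changes lengths only by bounded factors. The product $q\cdot\theta$ keeps its original meaning.

Let $X$ be large, and let $\Lambda$ be the lattice (12). By Lemma 3.4 (a), for every $\gamma$ there is a $(q_\gamma,\eta_\gamma)\in\Lambda$ with $q_\gamma\ne0$, $|\eta_\gamma|\ll X^{-k}$, and
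$$q_\gamma=\sum_{i=1}^MZ_i\iota_{\gamma_i}w_{\gamma,i}+O(X^a).\tag{14}$$
Here, the vectors $w_{\gamma,i}\in\mathbb R^m$ satisfy
$$Lw_{\gamma,i}=0,\qquad|w_{\gamma,i}|\ll X^{1+2h},\qquad|L'w_{\gamma,i}|\ll X^{1-\kappa}.\tag{15}$$
By Thm. 3.1 (c) and $2aC_0<k$, we also have $|q_\gamma|\ge X^{2a}$.

*Step 1: Selecting a slot.* Color each $\gamma$ by an index $i$ for which $|w_{\gamma,i}|$ is maximal. Some color $i$ is used for at least a fraction $1/M$ of all tests. By averaging, we can fix all $\gamma_{i'}$ with $i'\ne i$ such that at least a fraction $1/M$ of the choices $\gamma_i=(\nu,g)$ have color $i$.

Call $\nu$ *rich* if $(\nu,g)$ has color $i$ for at least a fraction $1/(2M)$ of all $g\in\mathcal G$. Then at least $N/(2M)=4(d_0+Mm)$ indices $\nu$ are rich.

The contributions of the other slots to (14) now lie in the fixed space
$$\mathcal F=\sum_{i'\ne i}Z_{i'}\iota_{\gamma_{i'}}(\mathbb R^m),\qquad\dim\mathcal F\le Mm.$$

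*Step 2: There are few exceptional lattice vectors.* Let
$$\mathcal E=\bigl\{(f+e,\eta)\bigm|f\in\mathcal F,\ |f|\le X^3,\ |e|\le X^{1-\beta},\ |\eta|\le X^{-k(1-\beta/4)}\bigr\}.$$
We claim that $\Lambda\cap\mathcal E$ spans a space of dimension less than $d_0$.

Otherwise, take $d_0$ linearly independent vectors in it, and form all combinations with integer coefficients in $[0,X^{\beta/2}]$. There are at least $X^{\beta d_0/2}\ge X^{4(Mm+1)}$ of them. Classify them by the integer $q_0$ in (12) and by the unit cube of $\mathcal F$ that contains their $f$-component. There are only $O(X^{(3+\beta/2)(Mm+1)})$ classes.

So two combinations are in the same class. Their difference has $q_0=0$ and gives a non-zero $q\in\mathbb Z^k$ with
$$|q|\ll X^{1-\beta/2},\qquad|q\cdot\theta|\ll X^{\beta/2-k(1-\beta/4)}.$$
But Thm. 3.1 (a) yields $|q\cdot\theta|\gg X^{-k(1-\beta/2)}$. This is a contradiction, as $k>2$.

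Let $\mathcal D\subseteq\mathbb R^k$ be spanned by $\mathcal F$ and by all $q$ with $(q,\eta)\in\Lambda\cap\mathcal E$ for some $\eta$. Then $\dim\mathcal D\le d_0+Mm$.

*Step 3: Selecting a block.* Let $U_\nu$ be the image of block $\nu$ under $Z_i$. These spaces are pairwise orthogonal. Let $\pi_{\mathcal D}$ be the orthogonal projection onto $\mathcal D$. The squared Hilbert–Schmidt norms of its restrictions to the $U_\nu$ add up to at most $\dim\mathcal D$. So there is a rich $\nu$ with
$$|\pi_{\mathcal D}u|\le\tfrac12|u|\qquad\text{for all }u\in U_\nu.\tag{16}$$
Fix this $\nu$, and let $\mathcal G_1$ be the set of all $g$ for which $(\nu,g)$ has color $i$. Its density in $\mathcal G$ is at least $1/(2M)>2m/J$.

For $g\in\mathcal G_1$, we write $q_g,\eta_g,w_g$ for $q_\gamma,\eta_\gamma,w_{\gamma,i}$, and we put $u_g=Z_i\iota_{\nu,g}w_g\in U_\nu$. Then
$$q_g=u_g+f_g+O(X^a),\qquad f_g\in\mathcal F,\quad|f_g|\ll X^{1+2h}.\tag{17}$$

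We claim that $|w_g|\ge X^{1-2\beta}$. Otherwise, maximality of $|w_g|$ gives $|q_g|\ll X^{1-2\beta}$. So $(q_g,\eta_g)\in\mathcal E$ and $q_g\in\mathcal D$. By (17), $u_g$ is then within $O(X^a)$ of $\mathcal D$, and (16) gives $|w_g|\le|u_g|\ll X^a$. By maximality again, $|q_g|\ll X^a$. This contradicts $|q_g|\ge X^{2a}$.

*Step 4: Finding integer coordinates.* By (16), the $6m$ coordinate functions on $U_\nu\cong\mathbb R^{6m}$ extend to linear forms $\tau_l$ on $\mathbb R^k$ that vanish on $\mathcal D$ and have norm at most 2. We regard them as forms on $\mathbb R^{k+1}$ that ignore $\eta$. Then they vanish on $\Lambda\cap\mathcal E$.

By Lemma 2.2, there are forms $\chi_l$ that are integral on $\Lambda$ such that $\chi_l-X^{-1+2\beta}\tau_l$ is $O(1)$ on $\mathcal E$. So this difference is

- $O(X^{-1+\beta})$ on unit vectors of $\mathbb R^k$,
- $O(X^{-3})$ on unit vectors of $\mathcal F$, and
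- $O(X^{-k\beta/4})=O(X^{-1})$ at $(0,\eta_g)$.

Let $z(g)=(\chi_l(q_g,\eta_g))_l\in\mathbb Z^{6m}$ and $\bar w_g=X^{-1+2\beta}w_g$. By (17) and $a\le\beta$,
$$z(g)=Y_0\cdot(\bar w_g,\,g\bar w_g)+O(X^{-1+3\beta}),\tag{18}$$
where $Y_0=I+O(X^{-\beta})$ does not depend on $g$. Moreover, (15) and Step 3 give
$$|z(g)|\le X^{3h},\qquad|\bar w_g|\ge1,\qquad L\bar w_g=0,\qquad|L'\bar w_g|\ll X^{2\beta-\kappa}.$$

*Step 5: Extracting $v$.* Let $\mathcal N$ be the space from Lemma 4.4 for the map $z$. It is defined by a bounded number of linear equations in $36m^2$ unknowns, with integer coefficients of size $O(X^{3h})$. By (18), the matrix $Y_0^{-1}$ satisfies these equations up to an error of $O(X^{-1+3\beta})$.

Apply Cramer's rule to a non-singular square submatrix of maximal size. Its determinant is a non-zero integer, and all minors are $O(X^{108m^2h})$. This shows two things:

- $\mathcal N$ has a basis of integer matrices with entries $O(X^{108m^2h})$.
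- Some $Y\in\mathcal N$ satisfies $|Y-Y_0^{-1}|\ll X^{-1+3\beta+108m^2h}$.

Take $g\in\mathcal G_1$ as in Lemma 4.4, and write $Yz(g)=(w,gw)$. Since $3\beta+3h+108m^2h<\ell h$, we have $|w-\bar w_g|\le X^{-1+\ell h}$. In particular, $|w|\ge\frac12$.

So $\mathcal Nz(g)$ is a line, and it is spanned by the image of one of the integer basis matrices. Hence, $w$ is parallel to a non-zero $v\in\mathbb Z^m$ with $|v|\le X^{\ell h}$. As $\ell h\le\frac15$ and $2\beta-\kappa=-\frac35\kappa$, we obtain
$$|Lv|\ll|v|\,X^{-1+\ell h}\le X^{-3/5},\qquad|L'v|\ll|v|\,\bigl(X^{-3\kappa/5}+X^{-4/5}\bigr).$$
Thus, $v$ satisfies (5) for large $X$. ∎

### A.7 Proof of Lemma 5.5

(a) Take two $X$-approximants $(u,\vec z)$ and $(u',\vec z\,')$ with multipliers $\rho$ and $\rho'$. Then
$$\rho\rho'\Bigl(u-u'+\sum_j(z_j-z_j')\omega^j\Bigr)$$
is an integer combination of $1,\omega,\dots,\omega^D$ with coefficients $O(X^{2\ell h})$. Its absolute value is $O(X^{\ell h-1/2})$. Since $(2D+1)\ell h<\frac12$, Liouville's inequality shows that all coefficients are zero.

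(b) The forms 2 and 3 have integer values, so they vanish. If $V_{i0}=0$, then form 1 and Liouville's inequality show that row $i$ is zero. If $V_{i0}\ne0$, then dividing row $i$ by $V_{i0}$ gives an $X$-approximant, which is also an $(X-1)$-approximant. By (a), all non-zero rows give the same tuple $(u,\vec z)$.

Some $V_{i0}=V_{0i}$ is non-zero. So row 0 is non-zero, and $V_{00}\ne0$. Hence, $V_{i0}=V_{0i}=V_{00}z_i$. This yields $V_{ij}=V_{00}z_iz_j$ and $V_{i*}=V_{00}z_iu$. The forms 3 and 4 give the remaining claims. ∎

### A.8 Proof of Thm. 5.3

(a) Let $\mathbf c_0,\mathbf c_1,\dots$ be the run from a tame configuration. For $i\ge1$, define integers $\alpha_i,\beta_i$ by
$$\alpha_i+\beta_i\sqrt2=(1+\sqrt2)^{2^i}.$$
Then $\alpha_i^2-2\beta_i^2=1$ and $\beta_{i+1}=2\alpha_i\beta_i$, and the fractions $\alpha_i/\beta_i$ are successive Newton iterates. Let $B_j=(1+\sqrt2)^{2^{nj}}\asymp\beta_{nj}$.

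For large $j$, the system $\Sigma_n$ has a solution $\vec z^{\,(j)}$ with
$$\mathbf c=\mathbf c_j,\qquad\mathbf c'=\mathbf c_{j+1},\qquad w_l=\frac{\alpha_{n(j-1)+l}}{\beta_{n(j-1)+l}},\qquad\varrho=\frac1{\beta_{nj}}.$$
We take integers of size $O(j)$ for the machine variables. The $e'_i$ are obtained by writing the positive integer $4\beta_{nj}^2-\alpha_{nj}^2-\sum_zz^2$ as a sum of four squares. Thus, $|\vec z^{\,(j)}|=O(j)$, and $\beta_{nj}\vec z^{\,(j)}$ is an integer vector.

Let $G_j$ be the least power of 2 with $G_j\ge B_j^{1/2}$. Choose $u_j\in G_j^{-1}\mathbb Z$ successively such that the numbers
$$r_j=u_j+\sum_{l=1}^Dz_l^{(j)}\omega^l$$
satisfy $|r_j-r_{j-3}|\le1/G_j$. The first three values are arbitrary. Let $\xi_s$ be the limit of $r_j$ along $j\equiv s\pmod3$. Then $u_j=O(j)$ and
$$|\xi_{j\bmod3}-r_j|\le2B_{j+3}^{-1/2}.$$

Put $X_j=B_j^{3/h}$, so that $X_{j+1}=X_j^{2^n}$. For $X\in[X_j,X_{j+1}]$, we use the vector $v$ that is zero except in part $j\bmod3$. There, $V$ and $W$ are built from $(u_{j-1},\vec z^{\,(j-1)})$ and $(u_j,\vec z^{\,(j)})$ as in Lemma 5.5 (b), with
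$$V_{00}=W_{00}=\beta_{nj}^2\,G_j.$$
Then $v$ is an integer vector, and $|v|\ll j^2B_j^{5/2}$. So $|v|\le X_j^h$ for large $j$.

All forms of $L$ vanish at $v$, except for the register forms 1. Since $2^nh\ge18$,
$$|Lv|\ll|v|\,B_{j+2}^{-1/2}=|v|\,X_{j+1}^{-2^nh/6}\le X_{j+1}^{h-3}.$$
Finally, $|\alpha_{nj}/\beta_{nj}-\sqrt2|\le\beta_{nj}^{-2}$ implies $|L'v|\ll B_j^{-3/2}$, whereas $X_{j+1}^{-2\kappa}=B_j^{-1}$. Hence, (4) holds for all large $X$.

(b) For every large integer $X$, take a solution $v$ of (5) and a part $(V,W)$ of $v$ of maximal norm. The forms (8) have integer values, so they vanish. By Lemma 5.5 (b) and $V_{00}=W_{00}$, both $V$ and $W$ are non-zero.

Thus, they yield two rational solutions of $\Sigma_n$, which we call the *old* and the *new* solution at scale $X$. By (8), the values $\mathbf c'$ and $w_n$ of the old solution are the values $\mathbf c$ and $w_0$ of the new one.

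The parts chosen for $X$ and $X+1$ share a register. By Lemma 5.5, both store the unique $X$-approximant of this register. So the scales $X$ and $X+1$ have a solution in common.

Since $\delta$ preserves the first coordinate, all these solutions have the same value $z_1$. As $|z_1-y|\le X^{-1/2}$ for all large $X$, we get $y=z_1\in\mathbb Q$.

Assume that no configuration with first coordinate $y$ is immortal. For such a configuration $\mathbf c$, let $\psi(\mathbf c)\in\mathbb N$ be the number of steps of its run. By (7), each of our solutions satisfies
$$2^{n\psi(\mathbf c)}\lambda(w_0)=2^{n\psi(\mathbf c')}\lambda(w_n).$$
Call this number the *invariant* of the solution. The old and the new solution at one scale have the same invariant, and consecutive scales share a solution. So the invariant does not depend on $X$. As $\psi\ge0$, the values $|\lambda(w_n)|$ are bounded.

Now let $w_n$ and $\varrho$ belong to the new solution at scale $X$. Newton's iteration decreases $w^2-2$ whenever this number is positive. So the value of $|\varrho|$ in the old solution is at least as large as in the new one. By (7) and Def. 5.4, all coordinates of both approximants are therefore $O(1/|\varrho|)$. Since our part has maximal norm, $|v|\ll|W_{00}|/\varrho^2$.

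The last inequation of (5), applied to the form (9), gives
$$(w_n-\sqrt2)^2\ll X^{-\kappa/2}\varrho^{-2}.$$
On the other hand, $\varrho^2=|w_n^2-2|\le4|w_n-\sqrt2|$. Hence, $\varrho^6\ll X^{-\kappa/2}$, and so $w_n^2\to2$ as $X\to\infty$. This implies $|\lambda(w_n)|\to\infty$, which is a contradiction. ∎
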